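\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\hil}[1]{X^{[#1]}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Smooth bundles and Hilbert schemes]
{Smooth vector bundles and the cohomology ring of
Hilbert schemes of points on surfaces}
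\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Qin and Wang that the classes
$G_i(\gamma,n)$ with $0\le i<n$ generate the rational cohomology ring of
the Hilbert scheme $\hil n$ of any smooth complex projective surface $X$.
A partition of unity produces a $C^\infty$ vector bundle of rank $n+m$ on
$\hil n\times\hil m$. The case $m=n$ gives generation, and the case $m=1$
gives the bound $i<n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface, and let $\hil n$ be the
Hilbert scheme of its closed subschemes of length $n$. G\"ottsche
\cite{Got} computed the Betti numbers of $\hil n$. Nakajima \cite{Nak} and
Grojnowski \cite{Gro} made the sum of the spaces $\HH_n=H^*(\hil n;\Q)$
into an irreducible representation of a Heisenberg algebra, and Lehn
\cite{Leh} connected this representation with the cup product. On these
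foundations, Li, Qin and Wang \cite{LQW1} found $n\cdot\dim H^*(X)$
generators for the ring $\HH_n$. The purpose of this paper is to prove
their theorem directly, from the smoothness of $\hil n$ and textbook facts
about sheaves and Chern classes.

The generators are defined as follows. Write $\cZ_n\subset\hil n\times X$
for the universal subscheme, and $p_1,p_2$ for the two projections of
$\hil n\times X$. Given $\gamma\in H^s(X)$, denote by $G_i(\gamma,n)$ the
part of degree $s+2i$ of
\begin{equation}\label{eq:G}
p_{1*}\bigl(\ch(\cO_{\cZ_n})\cdot p_2^*\td(X)\cdot p_2^*\gamma\bigr)
\in\HH_n,
\end{equation}
and extend this definition linearly in $\gamma$. Let
$\mathfrak G_i(\gamma)$ be the operator on $\bigoplus_n\HH_n$ which
multiplies $\HH_n$ by $G_i(\gamma,n)$.

\begin{theorem}[Li, Qin and Wang]\label{thm:main}
Let $X$ be any smooth complex projective surface and let $n\ge1$. The
classes $G_i(\gamma,n)=\mathfrak G_i(\gamma)(1_{\hil n})$, with
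$0\le i<n$ and with $\gamma$ in a basis of $H^*(X)$, generate the ring
$\HH_n$. They satisfy exactly the same relations as the operators
$\mathfrak G_i(\gamma)|_{\HH_n}$.
\end{theorem}

Our proof uses one construction twice. For each $m\ge1$ we define a
$C^\infty$ complex vector bundle $E_m$ of rank $n+m$ on
$\hil n\times\hil m$. The bundle $E_n$ has a section which cuts out the
diagonal, so the classes $G_i(\gamma,n)$ with $i$ unrestricted generate
$\HH_n$. The bundle $E_1$ lives on $\hil n\times X$ and has rank only
$n+1$, so Newton's identities eliminate the classes with $i\ge n$.

There are two lines of earlier work to compare with. The first one is
representation-theoretic. The simplest previous proof of the full theorem
known to us is the second proof of Li, Qin and Wang
\cite[Theorem~3.19]{LQW2}. It is an induction on monomials in the
Heisenberg operators. It depends on G\"ottsche's formula, the Heisenberg
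relations, Lehn's formula for the derivative of a Heisenberg operator, and
the iterated commutators computed in \cite{LQW1}. None of these is needed
here.

The second one is the method of the diagonal, which we follow. It is due
to Ellingsrud and Str\o mme \cite{ES}, and was extended by Beauville
\cite{Bea} and Markman \cite{Mar} under hypotheses on the canonical class.
For an arbitrary surface, Carlsson and Okounkov \cite{CO} studied the
virtual bundle $\chi(\cO_X)-\chi(I_\xi,I_\eta)$ on $\hil n\times\hil m$.
They showed that its Chern classes vanish above its rank, by an argument
which uses the generation theorem. Gholampour and Thomas \cite{GT1}
reproved this vanishing geometrically. They also identified the top Chern
class with the virtual class of a nested Hilbert scheme, which is the
diagonal when $m=n$; the toric case is in \cite{GSY}. That their formula
yields generators, with no bound on $i$, is known: see Negu\c t \cite{Neg}
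and Totaro \cite{Tot}. The proof in \cite{GT1} uses degeneracy loci, the
Thom--Porteous formula, and an affine bundle on which the contributions of
$H^1(\cO_X)$ and $H^2(\cO_X)$ can be split off.

Our bundle $E_m$ represents the class of Carlsson and Okounkov, so the
Chern class formulas which it gives are not new. The device of enlarging a
map of bundles until it has constant rank also appears in
\cite[Proposition~2.31]{GT2}, with an affine bundle in the role of our
partition of unity. We add two things. First, we start from
$\Ext^*(I_\xi,\cO_\eta)$ instead of $\Ext^*(I_\xi,I_\eta)$. The groups
$H^j(\cO_X)$ then never appear, and the diagonal is an ordinary transverse
zero locus. Second, we show that the case $m=1$ yields exactly the range
$0\le i<n$ in Theorem~\ref{thm:main}. No result of the papers discussed
above is used in the proof.

Section~2 lists the standard facts which we quote and fixes a resolution
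of the universal ideal sheaf. Section~3 constructs the bundles $E_m$.
Theorem~\ref{thm:main} is proved in Section~4.

\medskip\noindent
{\bf Conventions:} Cohomology has rational coefficients, and rings are
$\Q$-algebras with unit. We fix $n\ge1$. Pull-backs along projections are
usually left out of the notation, and the cohomology of a product is
identified with a graded tensor product by the K\"unneth formula. We write
$\ch_k$ for the part of $\ch$ in $H^{2k}$, and $K_X$ both for the canonical
bundle and for its first Chern class. The fibre of a sheaf or bundle $\cS$
at a point $y$ is $\cS(y)$.

\section{Standard results on sheaves and Chern classes}

This section contains the background material, all of which is well known.

By Fogarty's theorem \cite{Fog}, $\hil n$ is smooth and projective of
dimension $2n$. The subscheme $\cZ_n$ is finite and flat of degree $n$
over $\hil n$, so it has codimension $2$. We have $\hil1=X$, and $\cZ_1$
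is the diagonal.

Let $Y$ be a smooth projective variety, and $\pi\colon Y\times X\to Y$ the
projection. We shall only push forward coherent sheaves $\cS$ whose
support is finite over $Y$. Such sheaves have no higher direct images, and
on them $\pi_*$ is exact and commutes with base change. If $\cS$ is also
flat over $Y$, then $\pi_*\cS$ is locally free. The
Grothendieck--Riemann--Roch theorem \cite[Theorem~15.2]{Ful} and relative
Serre duality \cite[Theorem~3.34]{Huy} read
\begin{gather}
\ch(\pi_*\cS)=\pi_*\bigl(\ch(\cS)\cdot\td(X)\bigr),\label{eq:GRR}\\
R\pi_*R\sHom(\cS,K_X[2])\cong R\sHom(\pi_*\cS,\cO_Y).\label{eq:dual}
\end{gather}
In particular, a line bundle $L$ on $X$ gives a bundle
$L^{[n]}=p_{1*}(\cO_{\cZ_n}\otimes L)$ of rank $n$ on $\hil n$, and
\begin{equation}\label{eq:taut}
\ch_k(L^{[n]})=G_k(1_X,n)+G_{k-1}(c_1(L),n)
+\tfrac12\,G_{k-2}(c_1(L)^2,n).
\end{equation}
Here $G_i(\gamma,n)=0$ for $i<0$, because $\ch(\cO_{\cZ_n})$ begins in
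$H^4$.

Next, let $E$ be a $C^\infty$ complex vector bundle of rank $r$ on $Y$. We
need two facts.

\begin{itemize}
\item[(N)] All the classes $c_k(E)$ and $\ch_k(E)$ are polynomials over
$\Q$ in $\ch_1(E),\dots,\ch_r(E)$. This follows from Newton's identities
for the $r$ Chern roots.
\item[(Z)] Suppose that the zero set of a $C^\infty$ section of $E$ is a
complex submanifold $D$, and that the derivative of the section induces a
complex-linear isomorphism from the normal bundle of $D$ to $E|_D$. Then
$c_r(E)=[D]$. See \cite[Proposition~12.8 and \S20]{BT}.
\end{itemize}

\begin{lemma}\label{lem:res}
The ideal sheaf $\cI$ of $\cZ_n$ has a resolution
$0\to A\xrightarrow{u}B\to\cI\to0$ by vector bundles, with
$\rk B=\rk A+1$. The sheaf $\cC=\coker(u^\vee\colon B^\vee\to A^\vee)$ is
supported on $\cZ_n$, and $F=p_{1*}\cC$ is isomorphic to the rank-$n$
bundle $(K_X^{[n]})^\vee$.
\end{lemma}

\begin{proof}
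Choose a surjection from a vector bundle $B$ to $\cI$, and let $A$ be its
kernel. Since $B$ and $\cI$ are flat over $\hil n$, so is $A$, and the
restriction of $A$ to $\{\xi\}\times X$ is a second syzygy of $\cO_\xi$.
This restriction is locally free because $X$ is a smooth surface. Hence
$A$ is locally free, of rank $\rk B-1$.

We have $\cC=\sExt^1(\cI,\cO)=\sExt^2(\cO_{\cZ_n},\cO)$. The sheaves
$\sExt^j(\cO_{\cZ_n},\cO)$ vanish for $j>2$ by the resolution, and for
$j<2$ because $\cZ_n$ has codimension $2$ in a smooth variety. So
\eqref{eq:dual}, applied to $\cS=\cO_{\cZ_n}\otimes K_X$, says that
$p_{1*}\cC\cong(K_X^{[n]})^\vee$.
\end{proof}

\section{The vector bundles $E_m$}

In this section we construct $E_m$, compute its Chern character, and show
that the top Chern class of $E_n$ is the class of the diagonal.

Let $m\ge1$ and $Y=\hil n\times\hil m$. We pull $A$, $B$ and $\cC$ back to
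$Y\times X$ from the first and third factors, and we let
$\cZ'\subset Y\times X$ be the pull-back of $\cZ_m$ from the second and
third factors. Put
\[
V=\pi_*(B^\vee\otimes\cO_{\cZ'}),\qquad
W=\pi_*(A^\vee\otimes\cO_{\cZ'}),\qquad
Q=\pi_*(\cC\otimes\cO_{\cZ'}).
\]
Then $V$ and $W$ are vector bundles on $Y$ of ranks $m\rk B$ and $m\rk A$.
The map $u^\vee$ induces an exact sequence
\begin{equation}\label{eq:VWQ}
V\xrightarrow{\ d\ }W\longrightarrow Q\longrightarrow0.
\end{equation}
Since the support of $\cC$ is finite over $Y$, the surjection
$\cC\to\cC\otimes\cO_{\cZ'}$ induces a surjection $f\colon F\to Q$, where
$F$ is pulled back from the first factor of $Y$.

\begin{lemma}\label{lem:lift}
There is a $C^\infty$ map of complex vector bundles $h\colon F\to W$ such
that $(d,h)\colon V\oplus F\to W$ is surjective on every fibre.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many affine open sets $U_j$. As $F$ is locally free,
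$f|_{U_j}$ lifts to a map $h_j\colon F|_{U_j}\to W|_{U_j}$. Put
$h=\sum_j\rho_jh_j$, where $\{\rho_j\}$ is a $C^\infty$ partition of unity
subordinate to the cover. Let $y\in Y$. Since $\sum_j\rho_j(y)=1$, the map
$h(y)$ lifts the surjection $f(y)\colon F(y)\to Q(y)$. By \eqref{eq:VWQ}
we have $Q(y)=\coker d(y)$, so the images of $d(y)$ and $h(y)$ span
$W(y)$.
\end{proof}

\begin{definition}\label{def:E}
Choose $h$ as in Lemma~\ref{lem:lift}, and let $E_m\subset V\oplus F$ be
the kernel of $(d,h)$. It is a $C^\infty$ complex vector bundle on $Y$ of
rank
\[
\rk F+\rk V-\rk W=n+m.
\]
\end{definition}

We have $\ch(E_m)=\ch(F)+\ch(V)-\ch(W)$. So \eqref{eq:GRR} gives
\begin{equation}\label{eq:chE}
\ch(E_m)=\ch(F)+\pi_*\Bigl(\bigl(\ch(B^\vee)-\ch(A^\vee)\bigr)
\cdot\ch(\cO_{\cZ'})\cdot\td(X)\Bigr).
\end{equation}
When $m=1$, the subscheme $\cZ'$ is the graph of $p_2\colon Y\to X$, so
$V=B^\vee$ and $W=A^\vee$. Taking duals and using Lemma~\ref{lem:res}, we
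obtain on $\hil n\times X$
\begin{equation}\label{eq:chE1}
\ch(E_1^\vee)=\ch(K_X^{[n]})+1-\ch(\cO_{\cZ_n}).
\end{equation}

\begin{proposition}\label{prop:diag}
The diagonal $\Delta\subset\hil n\times\hil n$ has class $c_{2n}(E_n)$.
\end{proposition}

\begin{proof}
Take $m=n$. The composition $B\to\cI\to\cO_{Y\times X}\to\cO_{\cZ'}$ is an
algebraic section $s$ of $V$. It vanishes on $A$, so $d(s)=0$. Therefore
$(s,0)$ is a section of $E_n$.

A morphism $T\to Y$ is a pair of flat families $\xi,\eta\subset T\times X$
of length $n$. The pull-back of $s$ to $T$ is zero if and only if the
ideal of $\xi$ maps to zero in $\cO_\eta$, that is, $\eta\subset\xi$. This
inclusion forces $\eta=\xi$, because a surjection between locally free
$\cO_T$-modules of rank $n$ is an isomorphism. Thus the zero
\emph{scheme} of $s$ is $\Delta$.

It follows that at $y\in\Delta$ the derivative $Ds\colon T_yY\to V(y)$ is
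complex-linear with kernel $T_y\Delta$. The derivative of $(s,0)$ at $y$
is $(Ds,0)$. It takes values in $E_n(y)$, since $(s,0)$ is a section of
$E_n$ which vanishes at $y$. So it induces a complex-linear injection
$T_yY/T_y\Delta\to E_n(y)$. Both spaces have dimension $2n$, and (Z)
applies.
\end{proof}

\begin{remark}
At $(\xi,\eta)\in Y$, the complex $V\to W$ computes
$\Ext^*(I_\xi,\cO_\eta)$, and the fibre of $F$ is
$\Ext^2(\cO_\xi,\cO_X)$. Thus $E_m$ represents
\[
\chi(I_\xi,\cO_\eta)+\chi(\cO_\xi,\cO_X)=\chi(\cO_X)-\chi(I_\xi,I_\eta),
\]
and Proposition~\ref{prop:diag} recovers in cohomology the diagonal case
of \cite[Theorem~6.3]{GT1}. This identification is not used below.
\end{remark}

\section{The generators of the cohomology ring}

We now deduce the main theorem, using first $E_1$ and then $E_n$.

\begin{definition}
Let $R\subset\HH_n$ be the subring generated by the classes
$G_i(\gamma,n)$ with $0\le i<n$ and with $\gamma$ in a basis of $H^*(X)$.
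\end{definition}

By linearity, $R$ contains $G_i(\gamma,n)$ for all $i<n$ and all
$\gamma\in H^*(X)$. In particular, $R$ does not depend on the basis, and
it is a graded subring.

\begin{lemma}\label{lem:bound}
The class $\ch(\cO_{\cZ_n})$ lies in the subring $R\otimes H^*(X)$ of
$H^*(\hil n\times X)$.
\end{lemma}

\begin{proof}
Let $\{\gamma_a\}$ and $\{\gamma^a\}$ be homogeneous bases of $H^*(X)$
with $\int_X\gamma^a\gamma_b=\delta_{ab}$. By \eqref{eq:G}, the part of
$\ch(\cO_{\cZ_n})\cdot\td(X)$ in $H^{2k}$ is
$\sum_aG_{k-2}(\gamma_a,n)\otimes\gamma^a$. Since $\td(X)$ is invertible
in $H^*(X)$, we get
\begin{equation}\label{eq:low}
\ch_k(\cO_{\cZ_n})\in R\otimes H^*(X)\qquad\text{for }k\le n+1.
\end{equation}
We apply (N) to three bundles, of ranks $n-1$, $n$ and $n+1$.

(i) The section $1$ of $\cO_X^{[n]}$ vanishes nowhere, so
$\cO_X^{[n]}/\cO$ is a bundle of rank $n-1$. By \eqref{eq:taut}, its
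$\ch_k$ is $G_k(1_X,n)$ for $k\ge1$, and this lies in $R$ for $k\le n-1$.
By (N), we also have $G_n(1_X,n)\in R$.

(ii) The bundle $K_X^{[n]}$ has rank $n$. By \eqref{eq:taut} and (i), we
have $\ch_k(K_X^{[n]})\in R$ for $k\le n$. By (N),
$\ch(K_X^{[n]})\in R$.

(iii) The bundle $E_1^\vee$ has rank $n+1$. By \eqref{eq:chE1},
\eqref{eq:low} and (ii), we have $\ch_k(E_1^\vee)\in R\otimes H^*(X)$ for
$k\le n+1$. By (N), $\ch(E_1^\vee)\in R\otimes H^*(X)$.

The lemma follows from \eqref{eq:chE1}, (ii) and (iii).
\end{proof}

The next statement is Theorem~\ref{thm:main}.

\begin{theorem}
We have $R=\HH_n$. A polynomial in noncommuting variables vanishes on the
classes $G_i(\gamma,n)$ if and only if it vanishes on the corresponding
operators $\mathfrak G_i(\gamma)|_{\HH_n}$.
\end{theorem}

\begin{proof}
Consider \eqref{eq:chE} with $m=n$. The classes $\ch(F)$, $\ch(A^\vee)$,
$\ch(B^\vee)$ and $\td(X)$ do not involve the second copy of $\hil n$,
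while $\ch(\cO_{\cZ'})\in1\otimes R\otimes H^*(X)$ by
Lemma~\ref{lem:bound}. The map $\pi_*$ is integration over $X$, so it
sends $\HH_n\otimes R\otimes H^*(X)$ into $\HH_n\otimes R$. Hence
$\ch(E_n)$ lies in the graded subring $\HH_n\otimes R$, and by (N) so does
$c_{2n}(E_n)$. By Proposition~\ref{prop:diag}, we can write
\[
[\Delta]=\sum_ja_j\otimes b_j\qquad\text{with }a_j\in\HH_n,\ b_j\in R.
\]
Let $q_1,q_2$ be the projections of $\hil n\times\hil n$. For every
$\alpha\in\HH_n$,
\[
\alpha=q_{2*}\bigl(q_1^*\alpha\cdot[\Delta]\bigr)
=\sum_j\Bigl(\int_{\hil n}\alpha\,a_j\Bigr)\,b_j\in R.
\]
This proves the first assertion.

For the second, consider the ring homomorphism $\HH_n\to\End(\HH_n)$ which
takes a class to left multiplication by that class. It sends
$G_i(\gamma,n)$ to $\mathfrak G_i(\gamma)|_{\HH_n}$, and it is injective
because evaluation at $1_{\hil n}$ is a left inverse.
\end{proof}

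\begin{thebibliography}{LQW2}

\bibitem[Bea]{Bea} A. Beauville,
\emph{Sur la cohomologie de certains espaces de modules de fibr\'es
vectoriels}, Geometry and Analysis (Bombay, 1992), Tata Inst. Fund. Res.,
1995, 37--40.

\bibitem[B-T]{BT} R. Bott, L. W. Tu,
\emph{Differential forms in algebraic topology}, Graduate Texts in Math.
\textbf{82}, Springer, 1982.

\bibitem[C-O]{CO} E. Carlsson, A. Okounkov,
\emph{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012),
1797--1815; arXiv:0801.2565.

\bibitem[E-S]{ES} G. Ellingsrud, S. A. Str\o mme,
\emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$},
J. reine angew. Math. \textbf{441} (1993), 33--44.

\bibitem[Fog]{Fog} J. Fogarty,
\emph{Algebraic families on an algebraic surface}, Amer. J. Math.
\textbf{90} (1968), 511--521.

\bibitem[Ful]{Ful} W. Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GSY]{GSY} A. Gholampour, A. Sheshmani, S.-T. Yau,
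\emph{Nested Hilbert schemes on surfaces: virtual fundamental class},
arXiv:1701.08899.

\bibitem[GT1]{GT1} A. Gholampour, R. P. Thomas,
\emph{Degeneracy loci, virtual cycles and nested Hilbert schemes I},
arXiv:1709.06105.

\bibitem[GT2]{GT2} A. Gholampour, R. P. Thomas,
\emph{Degeneracy loci, virtual cycles and nested Hilbert schemes II},
arXiv:1902.04128.

\bibitem[Got]{Got} L. G\"ottsche,
\emph{The Betti numbers of the Hilbert scheme of points on a smooth
projective surface}, Math. Ann. \textbf{286} (1990), 193--207.

\bibitem[Gro]{Gro} I. Grojnowski,
\emph{Instantons and affine algebras I: the Hilbert scheme and vertex
operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

\bibitem[Huy]{Huy} D. Huybrechts,
\emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University
Press, 2006.

\bibitem[Leh]{Leh} M. Lehn,
\emph{Chern classes of tautological sheaves on Hilbert schemes of points
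on surfaces}, Invent. Math. \textbf{136} (1999), 157--207.

\bibitem[LQW1]{LQW1} W.-P. Li, Z. Qin, W. Wang,
\emph{Vertex algebras and the cohomology ring structure of Hilbert schemes
of points on surfaces}, Math. Ann. \textbf{324} (2002), 105--133.

\bibitem[LQW2]{LQW2} W.-P. Li, Z. Qin, W. Wang,
\emph{Generators for the cohomology ring of Hilbert schemes of points on
surfaces}, Internat. Math. Res. Notices (2001), 1057--1074;
arXiv:math/0009167.

\bibitem[Mar]{Mar} E. Markman,
\emph{Generators of the cohomology ring of moduli spaces of sheaves on
symplectic surfaces}, J. reine angew. Math. \textbf{544} (2002), 61--82.

\bibitem[Nak]{Nak} H. Nakajima,
\emph{Heisenberg algebra and Hilbert schemes of points on projective
surfaces}, Ann. of Math. \textbf{145} (1997), 379--388.

\bibitem[Neg]{Neg} A. Negu\c t,
\emph{The Chow of $S^{[n]}$ and the universal subscheme},
arXiv:1912.03287.

\bibitem[Tot]{Tot} B. Totaro,
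\emph{The integral cohomology of the Hilbert scheme of points on a
surface}, arXiv:1912.13218.

\end{thebibliography}

\end{document}
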